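\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\SO}{\mathrm{SO}(3)}
\DeclareMathOperator{\FillRad}{FillRad}
\DeclareMathOperator{\Spread}{Spread}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

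\title[The filling radius near the round two-sphere]{Local extremality of the round two-sphere\\for the filling radius via balanced tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal constant in Gromov's inequality between filling radius and volume is unknown in every dimension greater than one. This work decides, in dimension two, whether the round sphere is locally optimal. We prove that every Riemannian two-sphere with sufficiently pinched positive curvature has filling radius at most that of the round sphere of the same area, with equality only if it is round. The proof averages over tetrahedra whose vertices are displaced until all six edges have the same length. For reversible Finsler metrics with the Holmes--Thompson area the answer is the opposite: rapid oscillations produce metrics, arbitrarily close to the round one, with the same area and strictly larger filling radius. The global Riemannian problem remains open.
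\end{abstract}

\maketitle

\section{Introduction}

The filling radius of a closed Riemannian $n$-manifold $M$ measures how far $M$ has to be thickened in $L^\infty(M)$ before it bounds. It was introduced by Gromov~\cite{Gromov}, who derived his systolic inequality for essential manifolds from the estimate
\begin{equation}\label{eq:gromov}
\FillRad(M)\leq c_n\vol(M)^{1/n}.
\end{equation}
Nabutovsky~\cite{Nabutovsky}, building on work of Papasoglu~\cite{Papasoglu}, showed that $c_n$ may be taken to grow linearly in $n$. The optimal constant is not known for any $n\geq2$. The natural candidate for an extremal is the round sphere, whose filling radius was computed by Katz~\cite{Katz}. For the unit two-sphere $(S^2,g_0)$ his result reads
$$
\FillRad(S^2,g_0)=\frac\theta2,\qquad \theta:=\arccos\left(-\tfrac13\right),
$$
where $\theta$ is the spherical edge length of an inscribed regular tetrahedron. For two-spheres, the question is therefore whether
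\begin{equation}\label{eq:sharp}
\FillRad(S^2,g)\leq\frac\theta2\left(\frac{\area(g)}{4\pi}\right)^{1/2}.
\end{equation}

The closest sharp result is due to Wilhelm~\cite{Wilhelm}: the unit sphere maximizes the filling radius among closed manifolds of sectional curvature at least one. A surface with this curvature bound has area at most $4\pi$, so \eqref{eq:sharp} is a stronger assertion. To our knowledge, it has not been established in any neighborhood of $g_0$.

The corresponding local problem for the length of the shortest closed geodesic is well understood. Following work of Balacheff~\cite{Balacheff} and of \'Alvarez Paiva and Balacheff~\cite{APB}, it was solved by Abbondandolo, Bramham, Hryniewicz, and Salom\~ao~\cite{ABHS1,ABHS2}. There the round metric is a local maximizer among both Riemannian and Finsler metrics, and Zoll metrics give equality. Similarly, Pu's inequality~\cite{Pu} keeps its constant for reversible Finsler metrics, as shown by Ivanov~\cite{Ivanov}.

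The present work solves the local problem for the filling radius, which turns out to behave differently. The round metric is a strict local maximizer among Riemannian metrics, modulo isometries and scaling, but it is not a local maximizer among reversible Finsler metrics.

The main difficulty is that, near $g_0$, the filling radius is governed by the \emph{longest} edge of a tetrahedron. The classical method of Loewner and Pu~\cite{Pu}, which averages a conformal factor over rotations, only controls the \emph{mean} edge length. The two differ at first order in the perturbation, whereas the gain from the area is of second order. To overcome this, we displace the vertices of each rotated tetrahedron until it is \emph{balanced}, meaning that its six edges have equal length. The displacement has a second-order cost, which we compare with the gain from the area and with a further gain obtained by bending the edges.

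We obtain the following results.
\begin{itemize}
\item \textbf{Balanced tetrahedra.}
Section~\ref{sec:tetra} computes the averaged second variation of the edge length of balanced tetrahedra. We show that it stays uniformly below the critical value $\theta/2$ on spherical harmonics of degree at least two (Proposition~\ref{prop:gap}).

\item \textbf{The sharp inequality for pinched spheres.}
In Section~\ref{sec:riem} we prove \eqref{eq:sharp}, with a quadratic deficit, for conformal factors close to a constant in $W^{2,12}$; see Theorem~\ref{thm:main}. Consequently, there is a $\delta_0>0$ such that \eqref{eq:sharp} holds whenever the Gauss curvature satisfies $|K-1|\leq\delta_0$, with equality only for round metrics (Corollary~\ref{cor:pinched}).

\item \textbf{Failure for Finsler metrics.}
In Section~\ref{sec:finsler} we disprove \eqref{eq:sharp} for reversible Finsler metrics with the Holmes--Thompson area. Counterexamples exist in every $C^\infty$-neighborhood of the round metric (Theorem~\ref{thm:finsler}).
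\end{itemize}

We do not determine the optimal constant in \eqref{eq:gromov}. In particular, we do not know whether \eqref{eq:sharp} holds for all Riemannian two-spheres.

\subsection{Examples of deformations}\label{ssec:examples}

Two families of metrics guide the arguments. The first shows why the vertices must move, and the second is the starting point of the Finsler construction.

\begin{example}[Conformal dilations]\label{ex:moebius}
Pulling back $g_0$ by a small conformal dilation gives a metric $(1+u)^2g_0$ with $u(x)=\eps\,w\cdot x+O(\eps^2)$ and $|w|=1$. This metric is round, so equality holds in \eqref{eq:sharp}. However, the edge of a regular tetrahedron with midpoint $m$ now has length
$$
\theta+\sqrt{8/3}\;\eps\,w\cdot m+O(\eps^2).
$$
The six midpoints are the vectors of an orthonormal basis and their negatives. Hence \emph{every} regular tetrahedron has an edge of length at least $\theta+\sqrt{8/9}\,\eps+O(\eps^2)$.
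\end{example}

\begin{example}[Symplectic deformations]\label{ex:symplectic}
Let $\psi(x,\xi)$ be a smooth function on $T^*S^2\setminus0$ which is odd and positively $1$-homogeneous in $\xi$, and let $\Phi_\eps$ be its Hamiltonian flow. For small $\eps$, the function
$$
H_\eps:=H_0\circ\Phi_\eps,\qquad H_0(x,\xi):=|\xi|,
$$
is the dual norm of a reversible Finsler metric $F_\eps$. All its geodesics are closed with length $2\pi$, and its Holmes--Thompson area is $4\pi$. Such deformations are trivial for the systolic problem, cf.~\cite{APB}, but they do change distances. (Riemannian Zoll deformations were used to change distances in~\cite{BCK}.) We will see in Section~\ref{sec:finsler} that an oscillating $\psi$ can lengthen the edges of tetrahedra on average.
\end{example}

\section{Balanced tetrahedra}\label{sec:tetra}

\subsection{Notation and preliminaries}\label{ssec:prelim}

All metrics are smooth. We write $h:=\theta/2$, so that
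$$
\cos h=\frac1{\sqrt3},\qquad \sin h=\sqrt{\frac23},\qquad \sin\theta=\frac{2\sqrt2}3,\qquad 0.9553<h<0.9554.
$$

\subsubsection*{Filling radius}
A Riemannian or reversible Finsler metric on $S^2$, with distance $d$, is embedded isometrically into $L^\infty(S^2)$ by $x\mapsto d(x,\cdot)$. Its \emph{filling radius} is the infimum of all $r>0$ such that the fundamental class vanishes in the $r$-neighborhood of the image. Its \emph{spread} is the infimum of all $D>0$ for which there is a finite set of diameter at most $D$ that has distance at most $D$ from every point. We use Katz's inequality~\cite[Lemma~1]{Katz},
\begin{equation}\label{eq:katz}
\FillRad\leq\tfrac12\Spread.
\end{equation}

\subsubsection*{Averages}
The sphere, its unit tangent bundle $US^2$, and $\SO$ carry their invariant probability measures, and $\|\cdot\|$ is the corresponding $L^2$-norm. The integral over $R\in\SO$ is denoted by $\E$. For a function $u$ on $S^2$ we set $u^R:=u\circ R$, and $u=\sum_lu_l$ is its expansion into spherical harmonics.

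\subsubsection*{Legendre polynomials}
If $u$ is a spherical harmonic of degree $l$ with $\|u\|=1$, then the addition theorem gives
\begin{equation}\label{eq:addition}
\E\bigl[u^R(x)u^R(x')\bigr]=P_l(x\cdot x').
\end{equation}
We need the classical estimates (see~\cite[Chapter~VII]{Szego})
\begin{equation}\label{eq:bernstein}
|P_l(\cos r)|\leq\min\bigl\{1,(l\sin r)^{-1/2}\bigr\},\qquad
P_l'=O(l^{1/2})\ \text{locally uniformly in }(-1,1).
\end{equation}

\subsubsection*{The regular tetrahedron}
We fix the vertices
$$
p_0=\tfrac{(1,1,1)}{\sqrt3},\qquad p_1=\tfrac{(1,-1,-1)}{\sqrt3},\qquad
p_2=\tfrac{(-1,1,-1)}{\sqrt3},\qquad p_3=\tfrac{(-1,-1,1)}{\sqrt3}.
$$
Every point of $S^2$ lies within distance $\pi-\theta<\theta$ of a vertex. We label the edges by $e=\pm i$, $i=1,2,3$, according to their midpoints $m_e=\pm\mathbf e_i$. Thus the edge $+i$ joins $p_0$ to $p_i$. The edges are parametrized by
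$$
\gamma_e(t)=\cos t\;m_e+\sin t\;\tau_e,\qquad t\in[-h,h],
$$
and $\nu_e$ is a unit normal to the plane of $\gamma_e$. The three unit tangent vectors issuing from a vertex meet at angles $2\pi/3$, and hence sum to zero. We write $\mean{a}:=\frac16\sum_ea_e$ for the mean over the edges.

\subsubsection*{The index form}
For $y\in C^1([-h,h])$ we set
$$
I(y):=\int_{-h}^h\dot y^2-y^2\dd t.
$$
If $J=\alpha\cos t+\beta\sin t$ is a Jacobi field with boundary values $y_\pm=J(\pm h)$, and $b(\pm h)=0$, then $I(J+b)=I(J)+I(b)$ and
\begin{equation}\label{eq:index}
I(J)=(\beta^2-\alpha^2)\sin\theta=\frac{(y_-^2+y_+^2)\cos\theta-2y_-y_+}{\sin\theta}.
\end{equation}
Since $\theta<\pi$, the operator $y\mapsto-\ddot y-y$ with Dirichlet conditions on $[-h,h]$ has a positive definite inverse $\mathcal G$.

\subsection{Displacements of the vertices}

Modulo rotations, four points on the sphere have five degrees of freedom. This is exactly the number of conditions needed to make six lengths agree.

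\begin{definition}[Displacements]
Let $\V$ be the five-dimensional space of quadruples $v=(v_0,\dots,v_3)$ of the form
$$
v_i=w-(w\cdot p_i)p_i+\diag(\lambda)p_i\in T_{p_i}S^2,
\qquad w,\lambda\in\R^3,\quad \lambda_1+\lambda_2+\lambda_3=0.
$$
If $\gamma_e$ runs from $p_i$ to $p_j$, we denote by
$$
\delta_e(v):=v_j\cdot\dot\gamma_e(h)-v_i\cdot\dot\gamma_e(-h)
$$
the first variation of its length, and by $J_e(v)=\alpha_e\cos t+\beta_e\sin t$ the Jacobi field with boundary values $v_i\cdot\nu_e$ and $v_j\cdot\nu_e$.
\end{definition}

\begin{lemma}[Balancing map]\label{lem:balancing}
For $v\in\V$ it holds that
\begin{equation}\label{eq:coords}
\delta_{\pm i}=\mp\sqrt{8/3}\,w_i-\sqrt2\,\lambda_i,\qquad
\alpha_e=\sqrt3\,w\cdot\nu_e,\qquad \beta_e=\diag(\lambda)\tau_e\cdot\nu_e.
\end{equation}
There is a unique linear map $L\colon\R^6\to\V$ with $\delta_e(La)=\mean a-a_e$ for all $e$. For $v=La$ we have
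\begin{equation}\label{eq:constraint}
\tfrac89\mean{\alpha^2}+\tfrac83\mean{\beta^2}\leq\mean{a^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $e=\pm i$, the midpoint $m_e$ is an eigenvector of $\diag(\lambda)$, while $\tau_e$ and $\nu_e$ are, up to signs, the vectors $(\mathbf e_j\pm\mathbf e_k)/\sqrt2$ with $\{i,j,k\}=\{1,2,3\}$. Hence
$$
\delta_e=-2\sin h\;w\cdot m_e-\tfrac32\lambda_i\sin\theta,
$$
and the normal components at $t=\pm h$ are $w\cdot\nu_e\pm\sin h\,\diag(\lambda)\tau_e\cdot\nu_e$. This gives \eqref{eq:coords}. In particular, $\delta$ maps $\V$ bijectively onto the vectors of mean zero, which defines $L$.

Averaging over the edges gives $\mean{\alpha^2}=|w|^2$, $\mean{\beta^2}=\frac14|\lambda|^2$, and $\mean{\delta^2}=\frac89|w|^2+\frac23|\lambda|^2$. Since $\mean{\delta(La)^2}=\mean{a^2}-\mean a^2$, we obtain \eqref{eq:constraint}.
\end{proof}

The symmetries of the tetrahedron are signed permutation matrices. They preserve $\V$, and so $L$ is equivariant under them.

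\subsection{The averaged second variation}

We now introduce the quadratic form that will appear in the expansion of the edge lengths. Besides the balancing displacement, it includes a bending of the edges. Only finitely many harmonics are used for the bending, which will keep the nonlinear estimates simple.

\begin{definition}[Second variation]\label{def:q}
Fix an integer $l_0\geq3$. For $u\in C^\infty(S^2)$ with mean zero and $R\in\SO$, let
$$
a_e:=\int_{-h}^hu^R(\gamma_e)\dd t,\qquad n_e[u](t):=\nabla u^R(\gamma_e(t))\cdot\nu_e,
$$
and put $J_e:=J_e(La)$ and $b_e:=-\mathcal G\,n_e\bigl[\sum_{l\leq l_0}u_l\bigr]$. We define
$$
q(R):=\mean{\tfrac12I(J+b)+\int_{-h}^h(J+b)\,n[u]\dd t}.
$$
\end{definition}

The average $\E q$ is a rotation-invariant quadratic form in $u$, continuous on $C^1(S^2)$. By Schur's lemma,
\begin{equation}\label{eq:diagonal}
\E q=\sum_{l\geq1}Q_l\|u_l\|^2,\qquad
Q_l=\begin{cases}S_l+X_l-B_l,&l\leq l_0,\\ S_l+X_l,&l>l_0.\end{cases}
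\end{equation}
Here, for a harmonic $u$ of degree $l$ with $\|u\|=1$ and with $n_e=n_e[u]$,
$$
S_l:=\tfrac{\sqrt2}3\,\E\mean{\beta^2-\alpha^2},\qquad
X_l:=\E\int_{-h}^hJ_en_e\dd t,\qquad
B_l:=\tfrac12\,\E\int_{-h}^hn_e\,\mathcal Gn_e\dd t\geq0.
$$
We also set $A_l:=\E a_e^2$. By symmetry, none of these numbers depends on $e$. From \eqref{eq:addition} and \eqref{eq:bernstein} we get
\begin{equation}\label{eq:Al}
A_l=\int_{-h}^h\int_{-h}^hP_l(\cos(s-t))\dd s\dd t\leq\min\bigl\{\theta^2,Cl^{-1/2}\bigr\}.
\end{equation}

The term $X_l$ describes how the balancing moves an edge towards larger or smaller values of $u$. It involves only pairs of adjacent edges.

\begin{lemma}[Interaction of adjacent edges]\label{lem:X}
With
$$
z(s,t):=\cos s\cos t-\tfrac12\sin s\sin t,\qquad
W(s,t):=\left(\tfrac54\cos t+\tfrac1{\sqrt2}\sin t\right)\sin s,
$$
it holds that
\begin{equation}\label{eq:X}
X_l=\int_0^\theta\int_0^\theta W\,P_l'(z)\dd s\dd t.
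\end{equation}
Moreover, $X_l\to0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Take $e=+1$, $\tau_e=(0,1,1)/\sqrt2$, and $\nu_e=(0,1,-1)/\sqrt2$, so that $\gamma_e(h)=p_0$. The field $J_e(La)$ is linear in $a$. The entries $a_{\pm1}$ do not contribute, since they produce $w\parallel\mathbf e_1$ and $\lambda_2=\lambda_3$.

The remaining four edges are adjacent to $e$. They contribute equally to $X_l$, because the full symmetry group of the tetrahedron is transitive on ordered pairs of adjacent edges and the kernel in \eqref{eq:addition} is $\mathrm O(3)$-invariant.

If $a_{+2}=1$ and all other entries vanish, then \eqref{eq:coords} gives
$$
w=\sqrt{3/32}\;\mathbf e_2,\qquad \lambda=\tfrac1{6\sqrt2}(-1,2,-1),\qquad
\alpha_e=\tfrac38,\qquad \beta_e=\tfrac1{4\sqrt2},
$$
and thus
$$
J_e(h-t)=\tfrac5{8\sqrt3}\cos t+\tfrac1{2\sqrt6}\sin t.
$$
Let $x=\gamma_e(h-t)$, and let $x'$ be the point of the edge $+2$ at distance $s$ from $p_0$. Then $x\cdot x'=z(s,t)$ and $\nu_e\cdot x'=\frac{\sqrt3}2\sin s$. Differentiating \eqref{eq:addition}, we find
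$$
\E\bigl[n_e(h-t)\,u^R(x')\bigr]=\tfrac{\sqrt3}2\sin s\;P_l'(z).
$$
Multiplying by $4J_e(h-t)$ and integrating proves \eqref{eq:X}.

For the limit, write $z=\frac14\cos(s-t)+\frac34\cos(s+t)$. Its only critical points in $[0,\theta]^2$ are $(0,0)$ and $(\frac\pi2,\frac\pi2)$. Both are nondegenerate, and $|z|<1$ except at the origin. Away from these points,
$$
WP_l'(z)=Z\cdot\nabla\bigl(P_l(z)\bigr),\qquad Z:=W\frac{\nabla z}{|\nabla z|^2}.
$$
Let $r$ be the distance to the nearest critical point. Near the origin, where $W$ vanishes, we have $Z=O(1)$ and $\operatorname{div}Z=O(r^{-1})$. Near the other point, $Z=O(r^{-1})$ and $\operatorname{div}Z=O(r^{-2})$.

We remove the disc of radius $l^{-1/2}$ about $(\frac\pi2,\frac\pi2)$ and integrate by parts on its complement. By \eqref{eq:bernstein}, the disc and its boundary circle contribute $O(l^{-1/2})$, and the rest of a fixed small neighborhood of its center contributes $O(l^{-1/2}\log l)$. All remaining terms are integrals of $P_l(z)$ against fixed integrable functions. They tend to zero by dominated convergence.
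\end{proof}

It remains to treat the degrees below any given threshold. The following bounds are derived in the Appendix.

\begin{lemma}[Bounds on the coefficients]\label{lem:numbers}
It holds that $X_2<0$, $X_3<0$, and
$$
S_l+X_l-B_l\leq0.85\qquad\text{for all }l\geq4.
$$
\end{lemma}

\begin{proposition}[Uniform gap]\label{prop:gap}
If $l_0$ is sufficiently large, then $Q_l\leq0.9<\theta/2$ for all $l\geq2$.
\end{proposition}

\begin{proof}
By \eqref{eq:constraint} and \eqref{eq:Al},
$$
S_l\leq\tfrac{\sqrt2}3\cdot\tfrac38\,A_l\leq\tfrac{\sqrt2}8\,\theta^2<0.65\qquad\text{for every }l.
$$
Using Lemma~\ref{lem:X}, choose $l_0$ such that $X_l\leq0.25$ for $l>l_0$. This proves the claim for $l>l_0$. For $2\leq l\leq l_0$ it follows from Lemma~\ref{lem:numbers} and $B_l\geq0$.
\end{proof}

We fix such an $l_0$ from now on.

\subsection{Revisiting the conformal dilations}

Example~\ref{ex:moebius} leads us to expect no gap in degree one. Indeed, for $l=1$ we have $a_{-i}=-a_{+i}$ and $A_1=8/3$. Hence $\beta=0$, $\E\mean{\alpha^2}=3$, and $S_1=-\sqrt2$. The Appendix gives $X_1=2\sqrt2$ and $B_1=\frac12(2\sqrt2-\theta)$, so that
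$$
Q_1=\frac\theta2.
$$
For conformal dilations, the cost of balancing thus uses up exactly the gain from the area and from bending.

\section{The sharp inequality near the round metric}\label{sec:riem}

We now turn the gap of Proposition~\ref{prop:gap} into an inequality for the filling radius. We first construct a balanced tetrahedron near almost every rotated regular one, and then average the resulting bound.

\subsection{Assumptions on the metric}

Throughout this section, $g=(1+u)^2g_0$ with $u\in C^\infty(S^2)$ satisfying the following conditions.
\begin{enumerate}
\item[(U1)] \textbf{Scaling:} $\int_{S^2}u=0$.
\item[(U2)] \textbf{Centering:} $\int_{S^2}(1+u)^2\,x=0$.
\item[(U3)] \textbf{Smallness:} $\eps:=\|u\|_{W^{2,12}}\leq\eps_0$, where $\eps_0$ is a small absolute constant.
\end{enumerate}
The letter $C$ denotes absolute constants. By Sobolev embedding, $\|u\|_{C^1}\leq C\eps$. The first two conditions give
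\begin{equation}\label{eq:normalization}
\frac{\area(g)}{4\pi}=1+\|u\|^2,\qquad \|u_1\|\leq C\|u\|^2.
\end{equation}

We also need a pointwise Taylor estimate. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and put $M:=\bigl(\mathcal M(|\nabla^2u|^3+|\nabla u|^3)\bigr)^{1/3}$. Morrey's inequality and the maximal theorem imply
\begin{equation}\label{eq:taylor}
|u(\exp_xY)-u(x)-\nabla u(x)\cdot Y|\leq CM(x)|Y|^2,\qquad \|M\|_{L^6}\leq C\eps.
\end{equation}

\subsection{Construction of balanced tetrahedra}

The errors are measured by three functions of $R\in\SO$, namely
\begin{align*}
E_0&:=\|u\|+\max_e|a_e|,\\
E_1&:=\sum_i|u^R(p_i)|+\sum_e\int_{-h}^h|\nabla u^R(\gamma_e)|\dd t,\\
E_2&:=\eps+\sum_e\int_{-h}^hM^R(\gamma_e)\dd t.
\end{align*}
Note that $E_0+E_1\leq C\eps$, and that $E_2$ is finite for a.e.\ $R$.

\begin{proposition}[Balanced tetrahedra]\label{prop:balanced}
For a.e.\ $R\in\SO$ it holds that
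\begin{equation}\label{eq:pointwise}
\Spread(S^2,g)\leq\theta+\mean a+q(R)+C\bigl(E_2E_0^2+E_1^2E_0\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We work with the isometric metric $(1+u^R)^2g_0$. Since $l_0$ is fixed, the functions $b_e$ of Definition~\ref{def:q} satisfy $\|b_e\|_{C^1}\leq C\|u\|\leq CE_0$.

Let $v\in\V$ with $|v-La|\leq E_0$, so that $|v|\leq CE_0$. Put $y_e:=J_e(v)+b_e$, and let $\xi_e$ be the affine function whose boundary values are the components of $v$ along $\dot\gamma_e(\pm h)$. Define
$$
c_e:=\frac{\gamma_e+y_e\nu_e+\xi_e\dot\gamma_e}{|\gamma_e+y_e\nu_e+\xi_e\dot\gamma_e|}.
$$
These six curves join the four points $(p_i+v_i)/|p_i+v_i|$. Computing in longitude and latitude relative to $\gamma_e$, and using \eqref{eq:taylor}, we find
\begin{align*}
|\dot c_e|&=1+\dot\xi_e+\tfrac12(\dot y_e^2-y_e^2)+O(E_0^3),\\
u^R(c_e)&=u^R(\gamma_e)+y_en_e+\xi_e\,\frac{\mathrm d}{\mathrm dt}u^R(\gamma_e)
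+O\bigl((\eps+M^R(\gamma_e))E_0^2\bigr),
\end{align*}
where $n_e=n_e[u]$. The length of $c_e$ is therefore
$$
\ell_e(v)=\theta+a_e+\delta_e(v)+r_e(v),
$$
where $r_e$ is continuous in $v$ and
\begin{equation}\label{eq:r}
r_e(v)=\tfrac12I(y_e)+\int_{-h}^hy_en_e\dd t+\bigl[u^R(\gamma_e)\xi_e\bigr]_{-h}^h+O(E_2E_0^2).
\end{equation}
Using the Lipschitz bound for $u$ in place of \eqref{eq:taylor} shows also that $|r_e(v)|\leq C\eps E_0$. Altogether,
\begin{equation}\label{eq:rbound}
|r_e(v)|\leq C\min\bigl\{\eps E_0,\;E_1E_0+E_2E_0^2\bigr\}.
\end{equation}

For small $\eps_0$, the map $v\mapsto L(a+r(v))$ thus sends the closed ball $\{|v-La|\leq E_0\}$ into itself. By Brouwer's theorem it has a fixed point $v$. By the definition of $L$, all six lengths then equal
$$
\ell:=\theta+\mean a+\mean{r(v)}=\theta+O(\eps).
$$
Every point of the sphere lies within distance $\pi-\theta+C\eps<\ell$ of one of the four vertices. Consequently, $\Spread(S^2,g)\leq\ell$.

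It remains to estimate $\mean{r(v)}$. The boundary terms in \eqref{eq:r} cancel in the sum over $e$, because the three unit tangents at each vertex sum to zero. If we replace $v$ by $La$ in the first two terms of \eqref{eq:r}, their mean becomes $q(R)$. Since $v-La=Lr(v)$, the error of this replacement is at most
$$
C|v-La|\,(E_0+E_1)\leq C\eps E_0^2+CE_1\bigl(E_1E_0+E_2E_0^2\bigr)\leq C\bigl(E_2E_0^2+E_1^2E_0\bigr),
$$
where we used both bounds in \eqref{eq:rbound}. This proves \eqref{eq:pointwise}.
\end{proof}

\subsection{Averaging over rotations}

The error in \eqref{eq:pointwise} must be small compared with $\|u\|^2$. This relies on the smoothing effect of integration along an arc.

\begin{lemma}[Averaged error]\label{lem:error}
It holds that $\E\bigl[E_2E_0^2+E_1^2E_0\bigr]\leq C\eps\|u\|^2$.
\end{lemma}

\begin{proof}
The contribution of $u_l$ to $R\mapsto a_e$ is a matrix coefficient of the representation on harmonics of degree $l$. It is therefore an eigenfunction of the Laplacian on $\SO$, with eigenvalue proportional to $l(l+1)$, and its squared $L^2$-norm is $A_l\|u_l\|^2$. By \eqref{eq:Al}, we have $\|a_e\|_{H^{1/4}(\SO)}\leq C\|u\|$. The three-dimensional Sobolev embedding $H^{1/4}\subset L^{12/5}$ gives
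$$
\|E_0\|_{L^{12/5}}\leq C\|u\|.
$$

For fixed $x$, the point $Rx$ is uniformly distributed on $S^2$. Hence $\|E_2\|_{L^6}\leq C\eps$ by \eqref{eq:taylor}. Since $\frac7{24}=\frac12(\frac12+\frac1{12})$, the Gagliardo--Nirenberg inequality yields
$$
\|E_1\|_{L^{24/7}}^2\leq C\|u\|_{W^{1,24/7}}^2\leq C\|u\|\,\|u\|_{W^{2,12}}=C\eps\|u\|.
$$
The claim follows from H\"older's inequality, as $\frac16+2\cdot\frac5{12}=1$ and $2\cdot\frac7{24}+\frac5{12}=1$.
\end{proof}

We can now prove the inequality stated in the introduction.

\begin{theorem}[Sharp local filling radius inequality]\label{thm:main}
There is an $\eps_0>0$ such that every metric $g=(1+u)^2g_0$ satisfying \textup{(U1)--(U3)} obeys
$$
\FillRad(S^2,g)\leq\frac12\Spread(S^2,g)\leq
\left(\frac\theta2-\frac{\|u\|^2}{40}\right)\left(\frac{\area(g)}{4\pi}\right)^{1/2}.
$$
\end{theorem}

\begin{proof}
By (U1) we have $\E\mean a=0$. From \eqref{eq:diagonal}, Proposition~\ref{prop:gap}, and \eqref{eq:normalization} we get
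$$
\E q\leq0.9\|u\|^2+C\|u\|^4.
$$
Averaging \eqref{eq:pointwise} and applying Lemma~\ref{lem:error} therefore gives
$$
\Spread(S^2,g)\leq\theta+(0.9+C\eps)\|u\|^2.
$$
We divide by $(\area(g)/4\pi)^{1/2}=(1+\|u\|^2)^{1/2}$ and find
$$
\frac{\Spread(S^2,g)}{(\area(g)/4\pi)^{1/2}}\leq\theta-\left(\frac\theta2-0.9-C\eps\right)\|u\|^2\leq\theta-\frac{\|u\|^2}{20}
$$
for small $\eps_0$. Together with \eqref{eq:katz}, this is the assertion.
\end{proof}

\begin{corollary}[Pinched spheres]\label{cor:pinched}
There is a $\delta_0>0$ such that \eqref{eq:sharp} holds for every Riemannian metric on $S^2$ whose Gauss curvature satisfies $|K-1|\leq\delta_0$. Equality holds if and only if $K$ is constant.
\end{corollary}

\begin{proof}
After rescaling to area $4\pi$, the Gauss--Bonnet theorem shows that $|K-1|\leq C\delta_0$. We use the effective uniformization theorem~\cite[Theorem~3.1]{KS}: for small $\delta_0$, such a metric is isometric to $e^{2f}g_0$ with $\int e^{2f}x=0$ and $\|f\|_{L^\infty}\leq C\delta_0$.

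The equation $-\Delta f=Ke^{2f}-1$ then gives $\|f\|_{W^{2,12}}\leq C\delta_0$. Hence $1+u:=e^f/\int e^f$ satisfies (U1)--(U3). Since \eqref{eq:sharp} is scale invariant, it follows from Theorem~\ref{thm:main}, and equality forces $u=0$. Round metrics give equality by~\cite{Katz}.
\end{proof}

\section{Failure for Finsler metrics}\label{sec:finsler}

The Holmes--Thompson area of a Finsler surface is the symplectic volume of its unit co-disc bundle divided by $\pi$. It agrees with the usual area for Riemannian metrics. In this section we develop Example~\ref{ex:symplectic} into a counterexample to \eqref{eq:sharp}.

The lower bound for the filling radius comes from a variant of Katz's argument for the round sphere~\cite{Katz}. We call a quadruple of points of $S^2$ \emph{surrounding} if its convex hull in $\R^3$ contains the origin. Repeated points are allowed.

\begin{lemma}[Surrounding quadruples]\label{lem:lower}
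If every surrounding quadruple has diameter at least $D$ for a reversible Finsler metric $F$, then $\FillRad(S^2,F)\geq D/2$. For $g_0$, every surrounding quadruple has diameter at least $\theta$, with equality only for regular tetrahedra.
\end{lemma}

\begin{proof}
Let $r<D/2$. For $f$ in the open $r$-neighborhood of the sphere in $L^\infty(S^2)$, put
$$
m(f):=\int_{S^2}\bigl(r-\|f-d(x,\cdot)\|_\infty\bigr)_+\,x\dd x\in\R^3.
$$
The compact set $K_f:=\{x:\|f-d(x,\cdot)\|_\infty\leq r\}$ has diameter less than $D$. By Carath\'eodory's theorem, its convex hull misses the origin. Since $m(f)$ is a positive multiple of a point of this convex hull, $m/|m|$ is a continuous map from the neighborhood to $S^2$.

For $f=d(x,\cdot)$ we have $x\in K_f$, so the segment from $x$ to $m(f)$ also misses the origin. The restriction of $m/|m|$ to the sphere is thus homotopic to the identity, and the fundamental class does not vanish in the neighborhood.

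For the second claim, let $\sum\mu_ix_i=0$ with $\mu_i\geq0$ and $\sum\mu_i=1$. If $x_i\cdot x_j\geq-\frac13$ for all $i,j$, then
$$
0=\Bigl|\sum\mu_ix_i\Bigr|^2\geq\frac43\sum\mu_i^2-\frac13\geq0.
$$
This forces $\mu_i=\frac14$ and $x_i\cdot x_j=-\frac13$ for $i\neq j$.
\end{proof}

We identify vectors and covectors using $g_0$, and regard $\psi$ from Example~\ref{ex:symplectic} as an odd function on $US^2$. Let $G_t$ be the round geodesic flow, $V$ the generator of the rotations of the fibers, and $\varrho$ the rotation of the fibers by $\pi/3$.

Round geodesics of length less than $\pi$ are uniquely minimizing and have no conjugate points. Near the pairs at round distance $\theta$, the distance of $F_\eps$ is therefore smooth in $(\eps,x,x')$. We write it as
$$
d_\eps=d_0+\eps d^{(1)}+\eps^2d^{(2)}+O(\eps^3).
$$
A subscript $e$ indicates evaluation at the endpoints of $R\gamma_e$.

\begin{lemma}[Distances under symplectic deformations]\label{lem:symplectic}
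It holds that
\begin{align}
d^{(1)}(x,x')&=\psi(x,\nabla_xd_0)+\psi(x',\nabla_{x'}d_0),\label{eq:d1}\\
\E\,d^{(2)}_e&=\frac1{\sin\theta}\left(\|V\psi\|^2\cos\theta-\int_{US^2}(V\psi)\,(V\psi)\circ G_\theta\right).\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Write $X_f=(\partial_\xi f,-\partial_xf)$ for the Hamiltonian vector field of $f$. Then
$$
\partial_\eps H_\eps=\mathrm dH_\eps(X_\psi)=-\mathrm d\psi(X_{H_\eps}).
$$
By the first variation formula, $\partial_\eps d_\eps(x,x')$ is the integral of $-\partial_\eps H_\eps$ along the unit speed minimizing geodesic. Its initial and final covectors are $-\nabla_xd_\eps$ and $\nabla_{x'}d_\eps$. Since $\psi$ is odd, we obtain
$$
\partial_\eps d_\eps=\psi(x,\nabla_xd_\eps)+\psi(x',\nabla_{x'}d_\eps).
$$
At $\eps=0$ this is \eqref{eq:d1}.

We differentiate once more in $\eps$. With $Z:=\bigl(\partial_\xi\psi(x,\nabla_xd_0),\partial_\xi\psi(x',\nabla_{x'}d_0)\bigr)$, this gives
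$$
2d^{(2)}=Z\cdot\nabla d^{(1)}=\nabla^2d_0(Z,Z)+\chi(x,\nabla_xd_0)+\chi(x',\nabla_{x'}d_0),
$$
where $\chi$ is the scalar product of $\partial_\xi\psi$ with the horizontal gradient of $\psi$. The first factor is even in $\xi$ and the second is odd, so $\chi$ has mean zero on $US^2$.

Finally, $\nabla^2d_0(Z,Z)$ is the index form of the Jacobi field whose boundary values are the normal components of $Z$. For the geodesic starting at $z\in US^2$, these are $V\psi(z)$ and $V\psi(G_\theta z)$. Averaging \eqref{eq:index} over $z$ proves \eqref{eq:d2}.
\end{proof}

By \eqref{eq:d2}, we gain if $V\psi$ has opposite signs at the two ends of an edge. We also need the first-order terms to cancel at each vertex. Both can be achieved with an oscillation of small amplitude, for which the cost of balancing is negligible.

\begin{lemma}[Oscillating Hamiltonians]\label{lem:oscillation}
There are $c>0$ and odd functions $\psi_N\in C^\infty(US^2)$, $N\in\mathbb N$, with
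\begin{equation}\label{eq:threefold}
\psi_N+\psi_N\circ\varrho^2+\psi_N\circ\varrho^4=0,\qquad
\|\psi_N\|_{C^0}\leq\frac CN,\qquad \|\psi_N\|_{C^1}\leq C,
\end{equation}
for which $\E\,d^{(2)}_e\to c$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $z_0\in US^2$ and put $z_k:=G_{k\theta}z_0$ for $k=0,1,2$. The three base points have mutual distances $\theta$, $\theta$, and $2\pi-2\theta\neq\theta$. Hence the eighteen points $\varrho^jz_k$, $0\leq j\leq5$, are distinct, and $G_\theta$ maps one of them to another in exactly four cases:
$$
z_0\mapsto z_1\mapsto z_2,\qquad \varrho^3z_2\mapsto\varrho^3z_1\mapsto\varrho^3z_0.
$$
Choose a neighborhood $U$ of $z_0$ so small that the sets $\varrho^jG_{k\theta}U$ are disjoint, and that the image of one of them under $G_\theta$ meets one of them only in these four cases.

Let $V_k:=(G_{-k\theta})_*V$. After shrinking $U$, we may choose a smooth function $\zeta$ on $U$ with $V_k\zeta\neq0$ for $k=0,1,2$. Let $0\neq\eta\in C_c^\infty(U)$ and define
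$$
\widetilde\psi_N:=\sum_{k=0}^2(-1)^k\left(\frac{\eta\sin(N\zeta)}{N\,V_k\zeta}\right)\circ G_{-k\theta},\qquad
\psi_N:=\sum_{j=0}^5\cos\left(\frac{j\pi}3\right)\widetilde\psi_N\circ\varrho^{-j}.
$$
Then $\psi_N$ is odd and satisfies \eqref{eq:threefold}. Since $\varrho$ preserves $V$,
$$
(V\psi_N)\circ\varrho^jG_{k\theta}=(-1)^k\cos\left(\frac{j\pi}3\right)\eta\cos(N\zeta)+O(N^{-1})\qquad\text{on }U.
$$
We have $\sum_j\cos^2(j\pi/3)=3$ and $\|\eta\cos(N\zeta)\|^2\to\sigma:=\frac12\|\eta\|^2$. As $\varrho$ and $G_t$ preserve the measure, it follows that
$$
\|V\psi_N\|^2\to9\sigma,\qquad \int_{US^2}(V\psi_N)\,(V\psi_N)\circ G_\theta\to-4\sigma.
$$
By \eqref{eq:d2}, the claim holds with $c=(9\cos\theta+4)\sigma/\sin\theta=\sigma/\sin\theta$.
\end{proof}

So far the gain is only an average over rotations. A correction of second order distributes it over all of them.

\begin{theorem}[Finsler counterexamples]\label{thm:finsler}
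There are $c>0$ and reversible Finsler metrics $\widetilde F_\eps$ on $S^2$, converging smoothly to the round metric as $\eps\to0$, such that for all small $\eps>0$,
$$
\area(\widetilde F_\eps)=4\pi+O(\eps^3),\qquad \FillRad(S^2,\widetilde F_\eps)\geq\frac\theta2+c\eps^2.
$$
In particular, \eqref{eq:sharp} fails for these metrics when $\eps$ is small.
\end{theorem}

\begin{proof}
\emph{Choice of the deformation.}
Take $\psi=\psi_N$ from Lemma~\ref{lem:oscillation} and put $a_e:=d_e^{(1)}$. By \eqref{eq:d1} and \eqref{eq:threefold}, the three contributions at each vertex cancel, so $\mean a=0$ for every $R$. Define the smooth function
$$
\widetilde q(R):=\mean{d^{(2)}+\nabla d^{(1)}\cdot R(La)+\tfrac12I(J(La))},
$$
where the middle term is the derivative of $d_e^{(1)}$ along the displacements of the two endpoints. Since $La=O(1/N)$ and $\nabla d^{(1)}=O(1)$, the last two terms are $O(1/N)$. We may thus fix $N$ such that $\kappa:=\E\widetilde q>0$. The constants below depend on this choice.

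\emph{The correction.}
Let $T\subset\SO$ be the rotation group of the tetrahedron. By equivariance of $L$, we have $\widetilde q(RS)=\widetilde q(R)$ for $S\in T$. We identify $\SO$ with $US^2$ through $R\mapsto(Rm_{+1},R\tau_{+1})$. Since $T$ contains the half-turn about $m_{+1}$, the function $\widetilde q$ is even on $US^2$.

The flow $G_t$ is $2\pi$-periodic. Let $\widehat q$ be a Fej\'er mean of $\widetilde q$ along this flow with $|\widehat q-\widetilde q|\leq\kappa/2$. It is smooth and even, has mean $\kappa$, and contains only finitely many frequencies along the flow. On frequency $k$, the operator
$$
\phi\mapsto\int_{-h}^h\phi\circ G_t\dd t
$$
acts by the factor $2\sin(kh)/k$, which is read as $\theta$ for $k=0$. These factors are even in $k$. They do not vanish, because $2\cos\theta=-\frac23$ is not an algebraic integer and so $\theta/\pi$ is irrational. Hence there is a smooth even function $\phi$ of mean zero with
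$$
\int_{-h}^h\phi\circ G_t\dd t=\kappa-\widehat q.
$$
As $T$ is transitive on the edges, it follows that
\begin{equation}\label{eq:corrected}
\widetilde q(R)+\int_{-h}^h\phi(R\gamma_e,R\dot\gamma_e)\dd t\geq\frac\kappa2\qquad\text{for all }R\text{ and }e.
\end{equation}

We extend $\phi$ to be $0$-homogeneous and set $\widetilde F_\eps:=(1+\eps^2\phi)F_\eps$. For small $\eps$ this is a reversible Finsler metric. The first variation of the area at the round metric in the direction $\phi$ is a multiple of the mean of $\phi$, which is zero. Since $F_\eps$ has area $4\pi$, we get $\area(\widetilde F_\eps)=4\pi+O(\eps^3)$.

\emph{The lower bound.}
By Lemma~\ref{lem:lower}, it suffices to show that for small $\eps$ every surrounding quadruple has $\widetilde F_\eps$-diameter at least $\theta+\kappa\eps^2/4$. Suppose that this fails along a sequence $\eps\to0$. By compactness and the second part of that lemma, the corresponding quadruples approach the set of regular tetrahedra.

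The map $\delta$ vanishes on infinitesimal rotations and is injective on $\V$, so these two spaces are complementary. By the inverse function theorem, the quadruples can therefore be written as $R(p_i+v_i)/|p_i+v_i|$ with $R\in\SO$, $v\in\V$, and $v\to0$. Their six distances satisfy
$$
\ell_e=\theta+\delta_e(v)+\eps a_e+O(|v|^2+\eps^2)\leq\theta+\tfrac14\kappa\eps^2.
$$
The numbers $\delta_e(v)+\eps a_e=\delta_e(v-\eps La)$ have mean zero and are bounded above by $C(|v|^2+\eps^2)$. Their absolute values thus obey a bound of the same form. It follows first that $v=O(\eps)$, and then that $v=\eps La+O(\eps^2)$.

We now expand the mean distance to second order. Its first-order terms vanish, and \eqref{eq:corrected} gives
$$
\mean\ell=\theta+\eps^2\left(\widetilde q(R)+\mean{\int_{-h}^h\phi(R\gamma,R\dot\gamma)\dd t}\right)+O(\eps^3)
\geq\theta+\tfrac12\kappa\eps^2-C\eps^3.
$$
This contradicts the upper bound on the $\ell_e$, and proves the theorem with $c=\kappa/8$.
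\end{proof}

\section{Appendix: Calculations for Lemma~\ref{lem:numbers}}

\subsection{Degrees up to three}

Write $\mathsf s=\sin t$ and $\mathsf c=\cos t$. The integrals over $[0,\theta]$ that we need are
\begin{gather*}
\textstyle\int\mathsf s=\frac43,\quad \int\mathsf c=\frac{2\sqrt2}3,\quad
\int\mathsf s^2=h+\frac{\sqrt2}9,\quad \int\mathsf{sc}=\frac49,\quad \int\mathsf c^2=h-\frac{\sqrt2}9,\\
\textstyle\int\mathsf s^3=\frac{80}{81},\quad \int\mathsf s^2\mathsf c=\frac{16\sqrt2}{81},\quad
\int\mathsf s\mathsf c^2=\frac{28}{81},\quad \int\mathsf c^3=\frac{38\sqrt2}{81}.
\end{gather*}
For the moments $M_j:=\iint Wz^j$ over $[0,\theta]^2$, they give $M_0=2\sqrt2$ and
\begin{align*}
M_1&=\frac49\left(\frac{5h}4+\frac{\sqrt2}{12}\right)-\frac12\left(h+\frac{\sqrt2}9\right)\left(\frac23+\frac h{\sqrt2}\right)
=\frac h6-\frac{h^2}{2\sqrt2},\\
M_2&=\frac{28}{81}\cdot\frac{123\sqrt2}{162}-\frac{16\sqrt2}{81}\cdot\frac{51}{81}+\frac14\cdot\frac{80}{81}\cdot\frac{60\sqrt2}{81}
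=\frac{26\sqrt2}{81}.
\end{align*}
Since $P_1'=1$, $P_2'(z)=3z$, and $P_3'(z)=\frac12(15z^2-3)$, formula \eqref{eq:X} yields
$$
X_1=2\sqrt2,\qquad X_2=\frac h2-\frac{3h^2}{2\sqrt2}<0,\qquad X_3=-\frac{16\sqrt2}{27}<0.
$$

\subsection{Degrees at least four}

Let $\kappa_j:=4^{-j}\binom{2j}j$ and $\mu_j:=(2j+1)\kappa_j$ be the Taylor coefficients of $(1-r)^{-1/2}$ and $(1-r)^{-3/2}$. The generating function of the Legendre polynomials gives
\begin{equation}\label{eq:fourier}
P_l(\cos t)=\sum_{j=0}^l\kappa_j\kappa_{l-j}e^{i(l-2j)t},\qquad
P_l'(\cos t)=\sum_{j=0}^{l-1}\mu_j\mu_{l-1-j}e^{i(l-1-2j)t}.
\end{equation}
Differentiating \eqref{eq:addition} in the direction $\nu_e$ in both variables, we also have
\begin{equation}\label{eq:nn}
\E[n_e(s)n_e(t)]=P_l'(\cos(s-t)).
\end{equation}

\textbf{The edge integrals.}
The numbers $\bigl|\int_{-h}^he^{ikt}\dd t\bigr|^2=2(1-\cos k\theta)/k^2$ equal
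$$
\theta^2,\quad \tfrac83,\quad \tfrac89,\quad \tfrac8{243},\quad \tfrac8{81}\qquad\text{for }k=0,1,2,3,4.
$$
In particular, they are at most $0.16$ for all $|k|\geq3$. The coefficients of $P_l$ in \eqref{eq:fourier} are positive and sum to one, and $\kappa_j$ is decreasing.

For even $l\geq4$, the frequency $0$ has weight at most $\kappa_2^2=\frac9{64}$, and the frequencies $\pm2$ have total weight at most $2\kappa_1\kappa_3=\frac5{16}$. For odd $l\geq5$, the frequencies $\pm1$ have total weight at most $2\kappa_2\kappa_3=\frac{15}{64}$. Hence
\begin{equation}\label{eq:Abound}
A_l\leq\max\left\{\tfrac9{64}\theta^2+\tfrac5{16}\cdot\tfrac89,\ \tfrac{15}{64}\cdot\tfrac83\right\}+0.16<0.96.
\end{equation}

\textbf{The cost of balancing.}
The ratios $\mu_{j+1}/\mu_j=\frac{2j+3}{2j+2}$ exceed one and decrease. The largest coefficient $D_l$ of $P_l'$ in \eqref{eq:fourier} therefore belongs to the frequency $0$ or $\pm1$, and
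$$
D_l\geq D_4=\mu_1\mu_2=\tfrac{45}{16}.
$$
The functions $e^{ikt}$ with $k$ of a fixed parity are orthogonal on $[-\frac\pi2,\frac\pi2]\supset[-h,h]$. By \eqref{eq:nn} and Bessel's inequality, every real $f\in L^2(-h,h)$ satisfies
$$
\E\left(\int_{-h}^hfn_e\dd t\right)^2\leq\pi D_l\int_{-h}^hf^2\dd t.
$$
For $N_{\mathrm c}:=\int n_e\cos t\dd t$ and $N_{\mathrm s}:=\int n_e\sin t\dd t$ this gives
$$
\E N_{\mathrm c}^2\leq\pi\left(h+\tfrac{\sqrt2}3\right)D_l\leq4.49D_l,\qquad
\E N_{\mathrm s}^2\leq\pi\left(h-\tfrac{\sqrt2}3\right)D_l\leq1.53D_l.
$$
By Young's inequality,
$$
\alpha N_{\mathrm c}+\beta N_{\mathrm s}+\frac{\sqrt2}3(\beta^2-\alpha^2)
\leq\frac43\alpha^2+4\beta^2+\frac{N_{\mathrm c}^2}{4\bigl(\frac43+\frac{\sqrt2}3\bigr)}+\frac{N_{\mathrm s}^2}{4\bigl(4-\frac{\sqrt2}3\bigr)}.
$$
The two denominators exceed $7.2$ and $14$, respectively. Averaging and using \eqref{eq:constraint}, we obtain
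\begin{equation}\label{eq:cost}
S_l+X_l\leq\tfrac32A_l+0.74D_l.
\end{equation}

\textbf{The gain from bending.}
Put $\Gamma_k:=\int_{-h}^he^{-ikt}\,\mathcal Ge^{ikt}\dd t>0$. For real $k\neq\pm1$, the function $(k^2-1)\mathcal Ge^{ikt}$ is $e^{ikt}$ minus the Jacobi field with the same boundary values. Integration by parts and \eqref{eq:index} give
$$
\Gamma_k=\frac\theta{k^2-1}+\frac{2(\cos k\theta-\cos\theta)}{(k^2-1)^2\sin\theta},
\qquad\text{and in the limit}\qquad
\Gamma_{\pm1}=\frac{\theta-\theta^2\cot\theta}4.
$$
With $\cos2\theta=-\frac79$ and $\cos3\theta=\frac{23}{27}$, we find
$$
\Gamma_0=2\sqrt2-\theta>0.917,\qquad \Gamma_1>0.800,\qquad \Gamma_2>0.532,\qquad \Gamma_3>0.278.
$$
By \eqref{eq:fourier} and \eqref{eq:nn}, for every $l\geq1$,
$$
B_l=\frac12\sum_{j=0}^{l-1}\mu_j\mu_{l-1-j}\,\Gamma_{l-1-2j}.
$$
In particular, $B_1=\Gamma_0/2$.

For $l=2j+2\geq4$, the coefficient at the frequencies $\pm3$ is $\bigl(1-\frac4{(2j+1)(2j+4)}\bigr)D_l\geq\frac79D_l$. For $l=2j+1\geq5$, the coefficient at $\pm2$ is $\bigl(1-\frac2{(2j+1)(2j+2)}\bigr)D_l\geq\frac{14}{15}D_l$. Discarding all higher frequencies, we get
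\begin{equation}\label{eq:gain}
B_l\geq\min\left\{\Gamma_1+\tfrac79\Gamma_3,\ \tfrac12\Gamma_0+\tfrac{14}{15}\Gamma_2\right\}D_l\geq0.95D_l.
\end{equation}

Combining \eqref{eq:Abound}, \eqref{eq:cost}, and \eqref{eq:gain}, we conclude that
$$
S_l+X_l-B_l\leq1.44-0.21\cdot\tfrac{45}{16}<0.85\qquad\text{for all }l\geq4.
$$
This completes the proof of Lemma~\ref{lem:numbers}.

\end{document}
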